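\documentclass[11pt]{article}

\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The sharp degree threshold for the Tur\'an number\\ of sparse spanning graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $H$ be a graph of order $n$ with minimum degree $\delta>0$, maximum degree $\Delta$ and independence number $\alpha$. Alon and Yuster proved that $ex(n,H)=\binom{n-1}{2}+\delta-1$ if $n$ is large and $\Delta\le\sqrt n/200$, and Kostochka, McConvey and Yager replaced $200$ by $60$. We prove this formula whenever $n\ge\Delta(2\Delta+1)$. This threshold is exact for every $\Delta\ge2$, so the optimal constant is $\sqrt2$. We also determine the extremal number beyond the threshold: if $\Delta\le\sqrt n-2$, then $ex(n,H)=\binom n2-\min\{n-\delta,\binom{\alpha+1}2\}$. Finally, we give a sharp upper bound on $ex(n,H)$ for all $n$ and $\Delta$, which extends a theorem of Akiyama and Frankl from clique factors to all graphs without isolated vertices.
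\end{abstract}

\section{Introduction}

By a theorem of Ore \cite{Ore}, every graph of order $n$ with more than $\binom{n-1}2+1$ edges is Hamiltonian. This is the basic example of a Tur\'an-type result for a spanning subgraph. Write $ex(n,H)$ for the largest size of an $n$-vertex graph with no copy of $H$. Throughout, $H$ itself has order $n$ and no isolated vertices, and $\delta$, $\Delta$ and $\alpha$ denote its minimum degree, maximum degree and independence number.

There are two simple ways to destroy all copies of $H$ in $K_n$. Deleting a star with $n-\delta$ edges creates a vertex of degree $\delta-1$, and deleting the edges of a $K_{\alpha+1}$ creates an independent set that is too large. Hence
\begin{equation}\label{e:lower}
ex(n,H)\ge\binom n2-\mu,\qquad\text{where}\quad \mu=\min\left\{n-\delta,\binom{\alpha+1}2\right\}.
\end{equation}
Akiyama and Frankl \cite{AF} proved that equality holds when $H$ is a disjoint union of cliques of equal size. Settling the graph case of a conjecture of Glebov, Person and Weps \cite{GPW}, Alon and Yuster \cite{AY} proved that the star is optimal, that is,
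\begin{equation}\label{e:AY}
ex(n,H)=\binom{n-1}2+\delta-1,
\end{equation}
if $n$ is sufficiently large and $\Delta\le\sqrt n/200$. (The journal version has $40$ in place of $200$; we quote the corrected version.) They also observed that no constant smaller than $\sqrt2$ can replace $200$. The best constant we know of in the literature is $60$, due to Kostochka, McConvey and Yager \cite{KMY}, who also described the extremal graphs in that range. A spectral analogue was obtained by Liu and Ning \cite{LN}.

Our main result gives the exact range of degrees in which (\ref{e:AY}) always holds. It does not require $n$ to be large.

\begin{theorem}\label{t:main}
If $H$ is a graph of order $n$ with no isolated vertices and $n\ge\Delta(2\Delta+1)$, then $ex(n,H)=\binom{n-1}2+\delta-1$. In particular, this holds whenever $\Delta\le\sqrt{n/2}-1/4$.
\end{theorem}

Past this threshold the clique can be a better choice than the star. The next theorem shows that, for a while, one of the two is still optimal.

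\begin{theorem}\label{t:exact}
Let $H$ be a graph of order $n$ with no isolated vertices, and put $\sigma=n/(\Delta+2)$. If $\sigma\ge3$ and $\mu\le\sigma^2+1$, then
$$
ex(n,H)=\binom n2-\min\left\{n-\delta,\binom{\alpha+1}2\right\}.
$$
In particular, this holds whenever $\Delta\le\sqrt n-2$.
\end{theorem}

Thus, for $\Delta\le\sqrt n-2$, formula (\ref{e:AY}) holds if and only if $\binom{\alpha+1}2\ge n-\delta$. We can also remove the restriction on $\Delta$ altogether, if we replace $\alpha$ by the greedy lower bound for it.

\begin{theorem}\label{t:all}
Let $H$ be any graph of order $n$ with no isolated vertices, and put $r=\lceil n/(\Delta+1)\rceil$. Then
$$
ex(n,H)\le\binom n2-\min\left\{n-\delta,\binom{r+1}2\right\}.
$$
\end{theorem}

By (\ref{e:lower}), this bound is attained whenever $\alpha=r$, and whenever the minimum is $n-\delta$. For clique factors it is the value found by Akiyama and Frankl.

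Our last result shows that the threshold in Theorem \ref{t:main} is exact, and that the degree bound in Theorem \ref{t:exact} is within a factor $\sqrt2+o(1)$ of optimal.

\begin{proposition}\label{p:examples}
\begin{enumerate}
\item If $d\ge3$ and $d+2\le n<d(2d+1)$, or if $d=2$ and $n=9$, then (\ref{e:AY}) fails for some graph $H$ of order $n$ with $1\le\delta\le\Delta\le d$.
\item For infinitely many $n$ there is a regular graph $H$ of order $n$ with $\Delta=\sqrt{2n+4}$ and $\mu=2\sigma^2+\sigma$ for which $ex(n,H)>\binom n2-\mu$.
\end{enumerate}
\end{proposition}

The proofs are deterministic and study a minimal obstruction. They borrow two ideas. One is the exchange of two vertices, used by Catlin \cite{Ca} and by Sauer and Spencer \cite{SS}. The other is the first stage of the proof in \cite{AY}, in which a vertex of large degree is placed on a vertex of minimum degree in $H$, and the neighborhood of the latter is filled at once.

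Section 2 contains the proofs of the three theorems. Proposition \ref{p:examples} is proved in Section 3, and Section 4 contains some remarks and an open question.

\section{Proof of the main results}

Let $G$ be a graph of order at most $n$. An {\em embedding} of $G$ is an injection $f:V(G)\to V(H)$ that maps every edge of $G$ to a non-edge of $H$. A vertex of $H$ is {\em occupied} if it is in the image of $f$, and {\em free} otherwise. We call $G$ {\em critical} if it has no embedding but all its proper subgraphs have one. A critical graph has no isolated vertices. If an $n$-vertex graph contains no copy of $H$, then its complement contains a critical graph. So, to prove $ex(n,H)\le\binom n2-M$, it suffices to show that no critical graph has fewer than $M$ edges.

Throughout this section $G$ is a critical graph with $p$ vertices, $m$ edges and minimum degree $k\ge1$, and we assume that $m<\mu$. In particular,
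$$
m\le n-\delta-1\le n-2 .
$$
We write $d(u)$ and $N(u)$ for degrees and neighborhoods in $G$, and fix a vertex $v$ with $d(v)=k$. We will use the concave function
$$
g(x)=x(n-x\Delta+1).
$$

\begin{lemma}\label{l:switch}
The following hold:
\begin{enumerate}
\item $p\ge n-k\Delta+1$, and hence $2m\ge kp\ge g(k)$.
\item There are sets $X,Y\subseteq V(G)$ with $|X|\le\Delta$, $|X\cap Y|\le\Delta-1$ and $|Y|\ge n-k\Delta$, such that every vertex of $Y$ has a neighbor in $X$.
\item If $k=2$, then $2m\ge n-4\Delta+2p\ge3n-8\Delta+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an embedding of $G-v$, and let $W$ be the union of the neighborhoods in $H$ of the $k$ vertices of $f(N(v))$. Since $f$ does not extend to $v$, all $n-p+1$ free vertices lie in $W$. As $|W|\le k\Delta$, the first part follows.

Fix a free vertex $q$. Let $X$ be the set of vertices of $G-v$ whose images are adjacent to $q$, and let $C=X\cap N(v)$. Then $|X|\le\Delta$ and $C\ne\emptyset$. Since $q$ lies in $|C|$ of the neighborhoods forming $W$, we have $|W|\le k\Delta-|C|+1$. Let $U$ be the set of vertices $u$ of $G-v$ with $u\notin C$ and $f(u)\notin W$. All vertices outside $W$ are occupied, so
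$$
|U|\ge n-|W|-|C|\ge n-k\Delta-1.
$$
Suppose that some $u\in U$ has no neighbor in $X$. Move $u$ to $q$ and place $v$ at $f(u)$. An edge $uy$ with $y\ne v$ is mapped to a non-edge because $y\notin X$. An edge $vy$ with $y\ne u$ is mapped to a non-edge because $f(u)\notin W$. If $uv$ is an edge, then $u\notin C$ gives $u\notin X$, so it too is mapped to a non-edge. We have embedded $G$, a contradiction. Thus every vertex of $Y=U\cup\{v\}$ has a neighbor in $X$. As $C\subseteq X\setminus Y$, the second part follows.

The degrees of the vertices of $X$ sum to at least $|Y|$. Hence, for $k=2$, we have $2m\ge|Y|+2(p-|X|)\ge n-4\Delta+2p$, and the first part gives the remaining inequality.
\end{proof}

The next lemma is needed only for a few small cases of Theorem \ref{t:all}.

\begin{lemma}\label{l:equality}
If $k\ge2$ and $p=n-k\Delta+1$, then $2m\ge(k+1)p-2k$.
\end{lemma}

\begin{proof}
Every embedding of $G-v$ leaves exactly $k\Delta$ free vertices, each adjacent to the image of some neighbor of $v$. Therefore:
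\begin{itemize}
\item[$(*)$] in every embedding of $G-v$, the images of the neighbors of $v$ have pairwise disjoint neighborhoods, each consisting of $\Delta$ free vertices.
\end{itemize}
Fix one embedding, and let $J$ be the set of vertices of $G-v$ whose images have no occupied neighbor. By $(*)$, $N(v)\subseteq J$. Permuting the images of $J$ gives another embedding with the same free vertices. As $k\ge2$, property $(*)$ shows that all the images of $J$ have pairwise disjoint neighborhoods consisting of $\Delta$ free vertices. Hence $|J|\le k$, and $J=N(v)$.

Let $u\ne v$ be a non-neighbor of $v$ of degree $k$. It cannot be moved to a free vertex, since the resulting embedding would violate $(*)$. So each of the $k\Delta$ free vertices is adjacent to the image of one of the $k$ neighbors of $u$. This forces $N(u)\subseteq J$, that is, $N(u)=N(v)$.

Let $t$ be the number of vertices whose neighborhood is $N(v)$. The other $p-t-k$ vertices outside $N(v)$ have degree at least $k+1$, and the vertices of $N(v)$ have degree at least $t$. Thus
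$$
2m-kp\ge(p-t-k)+k\max\{t-k,0\}\ge p-2k. \qedhere
$$
\end{proof}

We now turn to the case $k=1$, which is where the minimum degree of $H$ plays its role. An edge is {\em pendant} if it has an endpoint of degree one.

\begin{lemma}\label{l:leaf}
Suppose that $k=1$, and put $\ell=3n-2m-5\Delta+2$. Then $G$ has at least $\ell$ pendant edges, and $\ell\le\Delta(\Delta-1)$. Consequently,
\begin{equation}\label{e:leaf}
3(n-m)\le5\Delta-2\qquad\text{and}\qquad 3n-2m\le\Delta^2+4\Delta-2.
\end{equation}
\end{lemma}

\begin{proof}
Take $X$ and $Y$ as in Lemma \ref{l:switch}, and let $\lambda$ be the number of vertices of degree one in $Y\setminus X$. Each of them has its neighbor in $X$, so they give $\lambda$ distinct pendant edges. Since $|Y|\ge n-\Delta$ and $|Y\setminus X|\ge n-2\Delta+1$, summing the degrees over $X$ and over $Y\setminus X$ gives
$$
2m\ge|Y|+2|Y\setminus X|-\lambda\ge3n-5\Delta+2-\lambda.
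$$
Thus $\lambda\ge\ell$. It remains to show that $\lambda\le\Delta(\Delta-1)$. Assume otherwise. Then some $x\in X$ is adjacent to a set $L$ of $\Delta$ vertices of degree one.

Add isolated vertices to $G$ to obtain a graph $G'$ of order $n$. At least $n-m\ge\delta+1$ components of $G'$ are trees. Choose $\delta$ of them that avoid $x$, and form a set $B$ by taking one vertex from each. Map $x$ to a vertex $w$ of degree $\delta$ in $H$, and map $B$ onto the neighborhood of $w$. This embeds the independent set $B\cup\{x\}$. Moreover, in any extension of this map the edges at $x$ go to non-edges, because the neighborhood of $w$ is already full. In particular, the vertices of $L$ can be placed anywhere. Since $G'$ has no embedding, there is a minimal set
$$
S\subseteq V(G')\setminus(L\cup B\cup\{x\})
$$
such that the map does not extend to an embedding of $G'[S\cup B\cup\{x\}]$.

Suppose that $u\in S$ has $j$ neighbors in $S\cup B$. An extension to $S\setminus\{u\}$ leaves $n-\delta-|S|$ free vertices, and each must be adjacent to the image of one of these $j$ neighbors. Hence
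\begin{equation}\label{e:S}
n-\delta-|S|\le j\Delta.
\end{equation}
As $|S|\le n-\Delta-\delta-1$, we get $j\ge2$ for every $u\in S$. It follows that $S$ avoids the trees that meet $B$. Indeed, otherwise $S\cup B$ would induce in such a tree a forest that has an edge but at most one leaf.

So there are no edges between $S$ and $B$. From now on let $j\ge2$ be the minimum degree of $G'[S]$; then (\ref{e:S}) holds for this $j$. No edge inside $S$ is pendant, and therefore
$$
\lambda+\frac{j|S|}2\le m\le n-\delta-1\le j\Delta+|S|-1.
$$
Using $|S|\ge j+1$ we obtain
$$
\lambda\le j\Delta-1-\frac{(j-2)(j+1)}2=\frac{j(2\Delta+1-j)}2\le\frac{\Delta(\Delta+1)}2.
$$
For $\Delta\ge3$ this contradicts $\lambda>\Delta(\Delta-1)$. For $\Delta\le2$ we have $m-\lambda\le m-\ell=5\Delta-2-3(n-m)\le2$, which is impossible because $S$ spans a cycle.

The two inequalities in (\ref{e:leaf}) restate $\ell\le m$ and $\ell\le\Delta(\Delta-1)$.
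\end{proof}

When $k$ is large, $G$ has few vertices, and we embed it in a set that spans only a matching in $H$. We need the following theorem of Erd\H{o}s and Gallai \cite{EG}: a graph of order $p\ge2j$ that does not contain $j$ disjoint edges has at most $\max\{\binom{2j-1}2,\binom p2-\binom{p-j+1}2\}$ edges.

\begin{lemma}\label{l:dense}
If $3p\le5\alpha+2$, then $(p-1)(\Delta+2)\ge2n$.
\end{lemma}

\begin{proof}
Suppose that $(p-1)(\Delta+2)<2n$. Then every set $T\subseteq V(H)$ with $|T|\le p-1$ satisfies $|T|\Delta<2(n-|T|)$, so some vertex outside $T$ has at most one neighbor in $T$.

Since $G$ has no embedding, $j=p-\alpha$ is positive. Starting with a maximum independent set and applying the above observation $j$ times, we find $p$ vertices of $H$ that span at most $j$ edges. Let $S$ be a set of $p$ vertices spanning as few edges as possible. If some $u\in S$ had two neighbors in $S$, we could apply the observation to $T=S\setminus\{u\}$ and replace $u$ by a vertex with at most one neighbor in $T$. Thus $H[S]$ consists of at most $j$ disjoint edges and some isolated vertices.

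It follows that the complement of $G$, taken on $V(G)$, does not contain $j$ disjoint edges. The hypothesis says that $3j\le2\alpha+2$, so $j\le\alpha$ and $p\ge2j$. By the Erd\H{o}s--Gallai theorem,
$$
m\ge\min\left\{\binom p2-\binom{2j-1}2,\binom{\alpha+1}2\right\}.
$$
The first term exceeds the second by $(j-1)(2\alpha+2-3j)/2\ge0$. Hence $m\ge\binom{\alpha+1}2\ge\mu$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:exact}:}\,
By (\ref{e:lower}), it suffices to show that the graph $G$ cannot exist. Put $D=\Delta+2$ and $\tau=\min\{\sigma,D\}$. We have $m\le\sigma^2$ and $m<n=\sigma D$, so $m\le\sigma\tau$.

\medskip\noindent{\em Case 1: $k=1$.}
In terms of $D$, (\ref{e:leaf}) says that $3(n-m)\le5D-12$ and $3n-2m\le D^2-6$. If $D\le\sigma$, then $3n-2m>n\ge D^2$. If $\sigma<D\le2\sigma$, then
$$
3n-2m\ge3\sigma D-2\sigma^2=D^2+(D-\sigma)(2\sigma-D)\ge D^2.
$$
If $D>2\sigma\ge6$, then $3(n-m)\ge3\sigma(D-\sigma)\ge9(D-3)>5D-12$. Each alternative contradicts (\ref{e:leaf}).

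\medskip\noindent{\em Case 2: $k=2$.}
By Lemma \ref{l:switch}, $3n-8D-2m\le-18$. However,
$$
3n-8D-2m\ge(3\sigma-8)\tau-2\sigma\tau\ge(\tau-8)\tau\ge-16.
$$

\noindent{\em Case 3: $3\le k\le\sigma$.}
We have $g(\sigma)=\sigma(2\sigma+1)>2m$ and
$$
g(3)-2m=(3\sigma-9)D+21-2m\ge(\tau-9)\tau+21>0.
$$
By concavity $g(k)>2m$, contradicting Lemma \ref{l:switch}.

\medskip\noindent{\em Case 4: $k>\sigma$.}
Now $p\le2m/k<2\sigma<2k$. Hence $p(\Delta+2)<2n$. Also $p^2<2kp\le4m<2\alpha(\alpha+1)$, so $9p^2<(5\alpha+2)^2$. This contradicts Lemma \ref{l:dense}.

\medskip
Finally, if $\Delta\le\sqrt n-2$, then $\sigma\ge\sqrt n\ge3$ and $\mu<n\le\sigma^2$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{t:all}:}\,
Put $\rho=r-1$, and suppose that $G$ is critical with $m<\min\{n-\delta,\binom{r+1}2\}$. As $\alpha\ge r$, we have $m<\mu$, so the lemmas apply. Our assumptions give
\begin{equation}\label{e:rho}
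n\ge\rho(\Delta+1)+1\qquad\text{and}\qquad 2m\le\rho(\rho+3).
\end{equation}
Since $k(k+1)\le2m$, we have $1\le k\le\rho$.

If $\rho=1$, then $G$ is a star or consists of two disjoint edges. The complement $\overline H$ has a vertex of degree $n-1-\delta\ge m$, so $G$ is not a star. Hence $n\ge4$. But $\overline H$ has no isolated vertex, and it is not a spanning star because $\delta>0$, so it contains two disjoint edges. We may therefore assume that $\rho\ge2$.

\medskip\noindent{\em Case 1: $k=1$.}
By (\ref{e:leaf}), (\ref{e:rho}) and $m\le n-2$,
$$
\max\{\rho(\Delta+1)+5,\ \rho(3\Delta-\rho)+3\}\le3n-2m\le\Delta^2+4\Delta-2.
$$
The first term of the maximum shows that $\Delta\ge3$ and $\rho\le\Delta+2$. For $\Delta\le\rho\le2\Delta$ the second term is at least $2\Delta^2+3>\Delta^2+4\Delta-2$. So $\rho\le\Delta-1$. If $\rho\ge3$, then $\Delta\ge4$, and (\ref{e:rho}) gives
$$
n-m\ge\frac{\rho(2\Delta-1-\rho)}2+1\ge3\Delta-5>\frac{5\Delta-2}3,
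$$
contradicting (\ref{e:leaf}).

Thus $\rho=2$, $m\le5$ and $n\ge2\Delta+3$. By Lemma \ref{l:leaf}, $G$ has at least $\Delta+1\ge4$ pendant edges, so it is a forest. The minimum degree of $\overline H$ is $n-1-\Delta\ge5\ge m$. By a theorem of Brandt \cite{Br94} (see also \cite{GM}), a graph of order $n$ and minimum degree at least $m$ contains every forest with $m$ edges and at most $n$ vertices. So $G$ has an embedding, a contradiction.

\medskip\noindent{\em Case 2: $2\le k<\rho$.}
We first show that $\Delta\ge\rho-1$. Otherwise $\rho\ge\Delta+2$ and $n\ge\Delta^2+3\Delta+3$. If $k=2$, then Lemma \ref{l:switch} and $m\le n-2$ give $n\le8\Delta-6$, which is impossible. If $k\ge3$, then
\begin{align*}
g(3)-(2n-4)&=n-9\Delta+7\ge\Delta^2-6\Delta+10>0,\\
g(\rho-1)-(2n-4)&=(\rho-3)n-(\rho-1)^2\Delta+\rho+3\ge\rho^2-\rho-(\rho+1)\Delta>0.
\end{align*}
By concavity $g(k)>2n-4\ge2m$, again contradicting Lemma \ref{l:switch}.

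Suppose that $k\ge3$, and put $s=\rho-k$. By Lemma \ref{l:switch} and (\ref{e:rho}), we have $k(s\Delta+\rho+2)\le g(k)\le\rho(\rho+3)$. Rearranging gives
$$
k(\rho-1)\le k\Delta\le\rho+2+\rho/s.
$$
The right side is at most $2\rho+2$, so $k=3$ and $\rho\le5$. The value $\rho=5$ has $s=2$ and violates the inequality. Hence $\rho=4$ and $\Delta=3$. Now $p\ge n-8\ge9$ and $3p\le2m\le28$, so $p=n-8=9$. Lemma \ref{l:equality} then gives $2m\ge30$, a contradiction.

Suppose that $k=2$. By Lemma \ref{l:switch} and (\ref{e:rho}),
$$
\rho^2-5\ge(3\rho-8)\Delta\ge(3\rho-8)(\rho-1),
$$
which forces $\rho=3$. Thus $\Delta\ge2$, $n\ge3\Delta+4$ and $m\le9$. If $p\ge n-2\Delta+2$ we apply the third part of Lemma \ref{l:switch}, and if $p=n-2\Delta+1$ we apply Lemma \ref{l:equality}. We obtain
$$
2m\ge\min\{3n-8\Delta+4,\ 3n-6\Delta-1\}.
$$
For $\Delta\ge3$ the right side is at least $\Delta+16>18$. For $\Delta=2$ it equals $3n-13>2n-4$. Both are impossible.

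\medskip\noindent{\em Case 3: $k=\rho$.}
Here $p\le2m/\rho\le\rho+3$, so $3p\le5\alpha+2$. By Lemma \ref{l:dense},
$$
(p-1)(\Delta+2)\ge2n\ge2\rho(\Delta+1)+2.
$$
This fails if $p\le\rho+2$. Hence $p=\rho+3$, the graph $G$ is $\rho$-regular, and $(\rho-2)\Delta\le2$. If $\rho\ge3$, then $2n\le(\rho+2)(\Delta+2)\le20$ while $m\ge9$, contradicting $m\le n-2$.

So $\rho=2$, $G=C_5$ and $n\ge2\Delta+3$. In $\overline H$, any two vertices have a common neighbor, and the ends of an edge of $H$ have at least three. Take an edge $xy$ of $H$. In $\overline H$, choose a common neighbor $z$ of $x$ and $y$, a common neighbor $z'$ of $z$ and $y$, and a common neighbor $z''\notin\{z,z'\}$ of $x$ and $y$. Then $z'\ne x$, and $xzz'yz''$ is a $5$-cycle in $\overline H$. This contradiction completes the proof. \qed

\bigskip
\noindent{\bf Completing the proof of Theorem \ref{t:main}:}\,
Deleting a vertex of degree $\delta$ and its neighbors from $H$ leaves a graph with independence number at most $\alpha-1$. Hence $n-\delta-1\le(\alpha-1)(\Delta+1)$. As $\binom{\alpha+1}2-1=(\alpha-1)(\alpha+2)/2$, we conclude that
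\begin{equation}\label{e:alpha}
\mu=n-\delta\qquad\text{whenever}\quad\alpha\ge2\Delta.
\end{equation}
Our hypothesis says that $n>(2\Delta-1)(\Delta+1)$, so $\alpha\ge r\ge2\Delta$ and $\mu=n-\delta$. If $\Delta\ge4$, then $n\ge\Delta(2\Delta+1)\ge(\Delta+2)^2$, and Theorem \ref{t:exact} gives the result.

Let $\Delta\le3$. By Theorem \ref{t:all} we may assume that $n-\delta>\binom{r+1}2$. As $n\le r(\Delta+1)$, this forces $r=2\Delta$ and $\Delta(2\Delta+1)+2\le n\le2\Delta(\Delta+1)$. Thus $(\Delta,n)$ is $(3,23)$, $(3,24)$ or $(2,12)$. In the first two cases $\mu\le n-1\le\sigma^2+1$, and Theorem \ref{t:exact} applies.

In the last case $\binom{\alpha+1}2\ge n-\delta>10$, so $\alpha\ge5$. A critical graph with $m<\mu$ has $m\le10$. Then (\ref{e:leaf}) excludes $k=1$, and Lemma \ref{l:switch} gives $2m\ge22$ for $k=2$ and $2m\ge21$ for $k=3$. If $k\ge4$, then $p\le5\le\alpha$, and $G$ embeds in an independent set. So no such graph exists. \qed

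\section{Counter-examples for larger degrees}

The first family below is a variant of the example in \cite{AY}. The second shows that stars and cliques are not the only obstructions.

\bigskip
\noindent{\it Proof of Proposition \ref{p:examples}.}\,
For the first part, let $d\ge3$ and write $n=(t-1)(d+1)+j$ with $1\le j\le d+1$. The bounds on $n$ mean that $2\le t\le2d-1$. If $j\ge2$, let $H$ be the disjoint union of $t-1$ copies of $K_{d+1}$ and one $K_j$. If $j=1$, take instead $t-2$ copies of $K_{d+1}$, one $K_d$ and one $K_2$. In both cases $\alpha=t$ and $n-\delta\ge(t-1)(d+1)$. Therefore
$$
n-\delta-\binom{\alpha+1}2\ge\frac{(t-1)(2d-t)}2-1\ge d-2>0,
$$
and (\ref{e:AY}) fails by (\ref{e:lower}). For $d=2$ and $n=9$, three disjoint triangles have $\binom{\alpha+1}2=6<7=n-\delta$.

For the second part, let $t\ge2$, and let $H$ consist of $t$ disjoint copies of $K_{2t+4}$ with a perfect matching removed from each. Then $n=t(2t+4)$, $\delta=\Delta=2t+2=\sqrt{2n+4}$, $\sigma=t$ and $\alpha=2t$. Hence
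$$
\mu=\min\{2t^2+2t-2,\ 2t^2+t\}=2t^2+t.
$$
Among any $2t+1$ vertices of $H$, three lie in the same component, and these span a path with two edges. So the graph obtained from $K_{2t+1}$ by deleting $t$ disjoint edges has no embedding. It has only $2t^2$ edges, and thus $ex(n,H)\ge\binom n2-2t^2>\binom n2-\mu$. \qed

\section{Concluding remarks}

Graphs whose independence number is well above $n/(\Delta+1)$ satisfy (\ref{e:AY}) beyond the threshold of Theorem \ref{t:main}. For example, the $t$-th power $C_n^t$ of a Hamilton cycle is $2t$-regular and has $\alpha=\lfloor n/(t+1)\rfloor$. Theorem \ref{t:exact} and (\ref{e:alpha}) give
$$
ex(n,C_n^t)=\binom{n-1}2+2t-1\qquad\text{for all } n\ge4(t+1)^2 .
$$

Two graphs of order $n$ are said to {\em pack} if one is a subgraph of the complement of the other. In this language, Theorem \ref{t:all} says that $H$ packs with every graph that has fewer than $\min\{n-\delta,\binom{r+1}2\}$ edges. Related results, in which one graph has at most $cn$ edges for a fixed $c<1$ and the other has $O(n^{3/2})$ edges, are due to Brandt \cite{Br95} for $c<1/2$ and to Bollob\'as, Kostochka and Nakprasit \cite{BKN} for $c\ge1/2$. We have determined only the extremal numbers. It would be interesting to extend the descriptions of the extremal graphs in \cite{AF} and \cite{KMY} to the ranges considered here.

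Unlike Theorem \ref{t:main}, Theorem \ref{t:exact} is not known to have the best possible range. Equality in (\ref{e:lower}) holds for $\Delta\le\sqrt n-2$ and can fail for $\Delta=\sqrt{2n+4}$, and we have not been able to close this gap. One difficulty is that a critical graph may then have more than $2\sigma+1$ vertices, and $H$ need not have a set of that size spanning only a matching.

\bigskip
\noindent{\it Question.}\, Let $\varepsilon>0$ and let $n$ be sufficiently large. Does every graph $H$ of order $n$ with no isolated vertices and $\Delta\le(\sqrt2-\varepsilon)\sqrt n$ satisfy $ex(n,H)=\binom n2-\mu$?

\end{document}
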